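\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle_I}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\begin{document}

\title{Counting the competitive divisions of bads\\ under additive utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n$ agents with additive disutilities and arbitrary incomes divide $m$ bads, the largest possible number of competitive disutility profiles is exactly the Delannoy number $D(n-1,m-1)$.

With equal incomes and $m\geq n$, the maximum lies between $(m/6n)^{n-1}$ and $(11m/n)^{n-1}$; for three agents it is $2m^2-O(m)$. With equal incomes and a fixed number $m\geq3$ of bads it is $n^{m-1}/(\ln n)^{\Theta(1)}$. Thus equal incomes do not always attain the Delannoy bound, and they break the symmetry between agents and bads.
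\end{abstract}

\section{Introduction}

A group that must share a list of chores can set up a market for them. Each member is asked to earn a given amount of artificial money, and wages adjust until all the work is done. For goods and additive utilities the same device selects a single utility profile (\cite{EG}). For bads it may select many, and the group still has to choose among them. We ask how many there can be.

Bogomolnaia, Moulin, Sandomirskiy and Yanovskaia raised this question for equal incomes. Theorem 1 in \cite{BMSY} says that with $n$ agents and $m$ bads the number of competitive disutility profiles is finite. It can reach $2^{\min\{n,m\}}-1$ if $n\neq m$, and $2^{n-1}-1$ if $n=m$. Its maximum is $2m-1$ for two agents and $2n-1$ for two bads.

These last two formulas are special cases of the Delannoy number $D(n-1,m-1)$. We show that this number is an upper bound for all $n$ and $m$, whatever the incomes, and that for every $n$ and $m$ it is attained with suitable incomes (Theorem 1).

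It is then natural to expect the same formula for equal incomes. It does hold for $n=m=3$ and $n=m=4$, where the maxima are $13$ and $63$, and it holds asymptotically for three agents. Whenever $m\geq n$ it is correct up to a constant factor per agent (Theorem 2). In particular, for fixed $n$ the maximum has order $m^{n-1}$.

But the formula is false in general. With equal incomes and a fixed number $m\geq3$ of bads, the maximum falls short of the Delannoy number by a factor lying between two powers of $\ln n$ (Theorem 3). To clear the market at a positive fraction of the candidate prices, $n$ agents of equal size would have to imitate a continuous population more closely than any $n$ points can.

Together these results give the logarithm of the equal income maximum asymptotically, whenever one side of the market is much larger than the other. We do not obtain an exact formula for equal incomes. The power of $\ln n$ remains open, as does the exponential growth rate for $n=m$, which we place between $3.97$ and $5.83$.

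\paragraph{Contents}
Section 2 discusses earlier work and Section 3 sets up the model. Section 4 treats arbitrary incomes. Section 5 treats equal incomes, with many bads (5.1), with many agents (5.2), and with comparable numbers of both (5.3). The proofs are collected in Section 6.

\section{Related literature}

\hskip 0.5cm 1. The competitive division of bads is developed in \cite{BMSY} and \cite{BMSY2}. Br\^anzei and Sandomirskiy (\cite{BS}) allow unequal incomes and list all competitive profiles by enumerating faces of the efficient frontier. This bounds their number by $O(m^{n(n-1)/2})$ for fixed $n$, and by $O(n^{m(m-1)/2})$ for fixed $m$. Garg and McGlaughlin (\cite{GM}) enumerate instead the cells of a hyperplane arrangement, in the spirit of \cite{DK}; such arguments give upper bounds whose exponent is linear in the fixed parameter. Chaudhury, Garg, McGlaughlin and Mehta (\cite{CGMM}) prove that the number of equilibria is generically odd. We know of no earlier lower bound matching an upper bound, even in order of magnitude, when $n,m\geq3$.\smallskip

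2. Computing one equilibrium was recently shown to be CLS-complete by Kroer, Mehta and Nan (\cite{KMN}) and by Liu, Ma, Tao, Yang and Zheng (\cite{LMTYZ}). Both papers encode quadratic programs in markets for bads. In particular \cite{KMN} pairs each agent with one bad to encode a quadratic program with difference constraints. Our Lemma 3, in the case without parcels, is a version of that correspondence.\smallskip

3. The upper bound in Theorem 1 comes down to counting the interior faces of a triangulated product of two simplices. That count is known: see Develin and Sturmfels (\cite{DS}). We include a short proof. The substance of Theorem 1 is that all these faces can carry an equilibrium at once.\smallskip

4. Theorem 3 draws on discrepancy theory. Its lower bound uses the rounding theorem of Beck and Fiala (\cite{BF}). Its upper bound uses the empty rectangles of Roth (\cite{R}), who showed that the discrepancy function of $n$ points in a square has $L^2$ norm at least of order $\sqrt{\ln n}$. Hal\'asz (\cite{Ha}) proved the same for the $L^1$ norm, and Hinrichs (\cite{Hi}) recently showed that this size is reached on a set of area bounded away from zero. We need a related statement, for a non-uniform density: the set where the discrepancy is small has vanishing area. We prove it directly (Lemma 4).

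\section{Division problems and competitive profiles}

A \textit{problem} consists of a set $N$ of $n$ agents, a set $A$ of $m$ divisible bads in unit supply, disutilities $u_{ia}>0$, and incomes $b_i>0$. We speak of \textit{equal incomes} if $b_i=1$ for all $i$. An allocation is a matrix $z\in\R_+^{N\times A}$ whose columns sum to $1$. For $p\in\R^A$ and $S\subseteq A$ we write $p(S)=\sum_{a\in S}p_a$.

\begin{result}{Definition 1}
A price $p\in\R_+^A$ is competitive if there is an allocation $z$ such that each $z_i$ minimizes $u_i\cdot y$ over $\{y\in\R_+^A\mid p\cdot y\geq b_i\}$. The vector $U=(u_i\cdot z_i)_{i\in N}$ is then a competitive profile.

The largest number of competitive profiles in a problem with $n$ agents and $m$ bads is written $K^*(n,m)$ if incomes are arbitrary, and $K(n,m)$ if they are equal.
\end{result}

Thus $K(n,m)$ is the quantity studied in \cite{BMSY}, and $K(1,m)=K(n,1)=1$. That paper also allows zero disutilities, and gives price zero to a bad that is harmless to someone. Deleting such bads does not affect the competitive profiles, so by Lemma 2 below they do not affect the maxima.

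For $p\gg0$ let $S_i(p)$ be the set of bads minimizing $u_{ia}/p_a$. The following description of equilibrium is standard.

\begin{result}{Lemma 1}
$i)$ A price $p$ is competitive if and only if $p\gg0$ and there are numbers $\lambda_i>0$ and earnings $g_{ia}\geq0$ such that
\begin{equation}\label{eq}
u_{ia}\geq\lambda_ip_a,\text{ with equality if }g_{ia}>0;\qquad
\sum_ag_{ia}=b_i;\qquad\sum_ig_{ia}=p_a .
\end{equation}
Competitive prices and competitive profiles are in one-to-one correspondence.

\noindent $ii)$ With equal incomes, a price $p\gg0$ with $p(A)=n$ is competitive if and only if
\begin{equation}\label{hall}
\#\{i\mid S_i(p)\subseteq S\}\leq p(S)\quad\text{for all }S\subseteq A .
\end{equation}
\end{result}

\begin{result}{Lemma 2}
Both $K$ and $K^*$ are weakly increasing in $m$. Moreover
\[K(n+n',m+m')\geq K(n,m)\,K(n',m').\]
\end{result}

\section{Arbitrary incomes: the exact maximum}

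Consider three agents with equal incomes and the disutilities
\[
\begin{array}{cccc}
 & a_1&a_2&a_3\\
u_1&1&2&2\\ u_2&2&1&2\\ u_3&2&2&1
\end{array}
\]
At the price $(1,1,1)$ each agent $i$ does the chore $a_i$. At $(\frac43,\frac23,1)$ agent $2$ cannot earn enough from $a_2$, and is just willing to help with $a_1$. At $(\frac32,\frac34,\frac34)$ two agents help with $a_1$, and at $(\frac65,\frac65,\frac35)$ agent $3$ helps both of the others. Permuting the coordinates gives $1+6+3+3=13$ competitive prices.

No problem of this size has more. The \textit{Delannoy numbers} are
\begin{equation}\label{del}
D(r,s)=\sum_{j=0}^{\min\{r,s\}}\frac{(r+s-j)!}{j!\,(r-j)!\,(s-j)!}.
\end{equation}
They count the paths from $(0,0)$ to $(r,s)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Hence $D(r,0)=D(0,s)=1$ and
\begin{equation}\label{rec}
D(r,s)=D(r-1,s)+D(r,s-1)+D(r-1,s-1).
\end{equation}
For instance $D(1,m-1)=2m-1$, $D(2,m-1)=2m^2-2m+1$, and $D(3,3)=63$.

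\begin{result}{Theorem 1}
For all $n,m\geq2$,
\[K(n,m)\leq K^*(n,m)=D(n-1,m-1).\]
\end{result}

No genericity assumption is needed. To attain the bound we start from a market where each agent does one chore of her own, and add either small bads or small agents. To first order both operations lead to the same piecewise linear model.

\begin{result}{Definition 2}
A network has $k$ nodes $v$ with masses $b_v>0$, numbers $c_{vw}>0$ for $v\neq w$, and $q\geq0$ parcels $j$ with weights $\omega_j>0$ and thresholds $\theta_{jv}\in\R$. A vector $y\in\R^k$ is balanced if there are flows $f_{vw}\geq0$ from node to node and $f_{jv}\geq0$ from parcel to node such that:

\smallskip
\noindent\textup{(B1)} $b_vy_v=\sum_jf_{jv}+\sum_{w\neq v}(f_{wv}-f_{vw})$ for all $v$, and $\sum_vf_{jv}=\omega_j$ for all $j$;

\noindent\textup{(B2)} $y_w-y_v\leq c_{vw}$, with equality if and only if $f_{vw}>0$;

\noindent\textup{(B3)} $f_{jv}>0$ if and only if $v$ maximizes $y_v-\theta_{jv}$;

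\noindent\textup{(B4)} the positive flows, viewed as undirected edges, form a forest.
\end{result}

\begin{result}{Lemma 3}
Suppose a network has $M$ distinct balanced vectors. Then there are at least $M$ competitive profiles

\noindent $i)$ in some problem with $k$ agents, whose incomes are the masses $b_v$, and $k+q$ bads;

\noindent $ii)$ in some problem with $k+q$ agents, suitable incomes, and $k$ bads.
\end{result}

In the proof of Theorem 1 the masses grow very fast from one node to the next. A balanced vector can then be chosen one coordinate at a time, and the number of choices obeys the recursion (\ref{rec}).

\section{Equal incomes}

\subsection{Many bads}

By Lemma 3 $i)$, networks with unit masses yield problems with equal incomes. Take for example one parcel of weight $1$ for each pair of nodes, going to the node where $y$ is larger. Every permutation of $(0,1,\dots,n-1)$ is balanced, so $n$ agents and $n(n+1)/2$ bads can produce $n!$ profiles. A refinement of this example is close to optimal.

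\begin{result}{Theorem 2}
$i)$ For all $m\geq n\geq2$,
\[
\Big(\frac{m}{6n}\Big)^{n-1}\leq K(n,m)\leq D(n-1,m-1)\leq\Big(\frac{11m}{n}\Big)^{n-1}.
\]
$ii)$ For three agents $K(3,m)=2m^2-O(m)$, so that $K(3,m)/D(2,m-1)\to1$.
\end{result}

\subsection{Many agents}

The problems in Lemma 3 $ii)$ contain agents with very small incomes. This cannot be avoided. For fixed $m$ the Delannoy bound has order $n^{m-1}$, and equal incomes come close to this order without reaching it.

\begin{result}{Theorem 3}
For each $m\geq3$ there are constants $c_m,C_m>0$ such that for all large $n$,
\[
c_m\frac{n^{m-1}}{(\ln n)^{2(m-1)^2}}\leq K(n,m)\leq C_m\frac{n^{m-1}}{(\ln n)^{1/8}} .
\]
\end{result}

So $K(\ell,3)/K(3,\ell)\to0$, although $K(\ell,2)=K(2,\ell)$ for all $\ell$.

Here is the reason for the upper bound. As two relative prices vary, the demand for a given bad counts the agents whose disutility ratios lie in a moving quadrant. In equilibrium this count must match the price of that bad, which is a smooth function. The next lemma says that such a match is rare.

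\begin{result}{Lemma 4}
Let $n\geq2$ and $\kappa>0$. Given at most $n$ points $(s_i,t_i)\in\R^2$, not necessarily distinct, set $Z(s,t)=\#\{i\mid s\leq s_i,\ t\leq t_i\}$. Let $\Phi$ be a $C^2$ function on $[0,1]^2$ with $\kappa n\leq\partial_s\partial_t\Phi\leq2n$. Then for all $R\geq1$,
\[
\operatorname{area}\big\{(s,t)\in[0,1]^2:\ |Z-\Phi|\leq R\big\}\leq C\Big(\frac{R}{\sqrt{\ln n}}\Big)^{1/3},
\]
where $C$ depends only on $\kappa$.
\end{result}

On a logarithmic scale the asymmetry disappears.

\begin{result}{Corollary}
Let $k=\min\{n,m\}\geq2$ and $\ell=\max\{n,m\}$. As $\ell/k\to\infty$, uniformly in $k$,
\[\ln K(n,m)\sim\ln D(n-1,m-1)\sim(k-1)\ln(\ell/k).\]
\end{result}

\subsection{Comparable numbers of agents and bads}

When $n$ and $m$ are close, the lower bounds above say little. We use instead the example opening Section 4 and two variants of it.

\begin{result}{Proposition 1}
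$i)$ For all $n,m$ we have $K(n,m)\geq3^k-2^{k+1}+2$, where $k=\min\{n,m\}$.

\noindent $ii)$ $K(3,3)=13$ and $K(4,4)=63$.

\noindent $iii)$ The limit $\gamma=\lim K(n,n)^{1/n}$ exists, and $63^{1/3}\leq\gamma\leq3+2\sqrt2$.
\end{result}

The examples in \cite{BMSY} give $\gamma\geq2$. With arbitrary incomes the growth rate is $3+2\sqrt2$, by Theorem 1. We do not know whether $\gamma$ is strictly smaller.

\section{Appendix: Proofs}

\subsection{Lemmas 1 and 2}

Nobody takes a bad of price zero, so a competitive price is strictly positive. A bundle is then optimal for $i$ if and only if it earns exactly $b_i$ and is supported in $S_i(p)$. This is (\ref{eq}) with $g_{ia}=p_az_{ia}$, and $U_i=\lambda_ib_i$. Every row and column of $g$ has a positive entry, so $\lambda_i=\min_au_{ia}/p_a$ and $p_a=\min_iu_{ia}/\lambda_i$. Thus $p$ and $U$ determine each other.

Statement $ii)$ of Lemma 1 follows from the supply and demand theorem (\cite{Ga}), which we use in this form. Given non-empty sets $S_i\subseteq A$ and $p\geq0$ with $p(A)=n$, there is a non-negative matrix with row sums $1$, column sums $p$, and row $i$ supported in $S_i$, if and only if $\#\{i\mid S_i\subseteq S\}\leq p(S)$ for all $S$.

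We turn to Lemma 2. Splitting a bad into two halves, each with half the disutilities and half the price, preserves (\ref{eq}). Next put two problems side by side, and give each agent a very large disutility for the bads of the other problem. Each of the finitely many pairs of competitive prices then satisfies (\ref{eq}) in the joint problem.

\subsection{Lemma 3}

Let $\varepsilon>0$ be small. Given $y\in\R^k$, write $s_j=\max_v(y_v-\theta_{jv})$.

For statement $i)$ the agents are the nodes, and the bads are the nodes and the parcels. For $w\neq v$ set
\[
u_{vv}=b_v,\qquad u_{wv}=b_ve^{\varepsilon c_{vw}},\qquad u_{vj}=\varepsilon\omega_je^{\varepsilon\theta_{jv}} .
\]
To $(y,f)$ we associate $\lambda_v=e^{\varepsilon y_v}$, $p_v=b_ve^{-\varepsilon y_v}$, $p_j=\varepsilon\omega_je^{-\varepsilon s_j}$, and the earnings $g_{wv}=\varepsilon f_{vw}$, $g_{vj}=\varepsilon f_{jv}$, $g_{vv}=p_v-\varepsilon\sum_wf_{vw}$. The first condition in (\ref{eq}) follows from (B2) and (B3). The other two amount to (B1) with $b_vy_v$ replaced by $b_v(1-e^{-\varepsilon y_v})/\varepsilon$, and $\omega_j$ by $\omega_je^{-\varepsilon s_j}$.

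For statement $ii)$ the bads are the nodes. The agents are the nodes, with incomes $b_v$, and the parcels, with incomes $\varepsilon\omega_j$. Set
\[
u_{vv}=b_v,\qquad u_{vw}=b_we^{\varepsilon c_{vw}},\qquad u_{jv}=b_ve^{\varepsilon\theta_{jv}} .
\]
We take $p_v=b_ve^{\varepsilon y_v}$, $\lambda_v=e^{-\varepsilon y_v}$, $\lambda_j=e^{-\varepsilon s_j}$, and $g_{vw}=\varepsilon f_{vw}$, $g_{jv}=\varepsilon f_{jv}$, $g_{vv}=b_v-\varepsilon\sum_wf_{vw}$. Now (\ref{eq}) follows from (B2), (B3), and (B1) with $b_vy_v$ replaced by $b_v(e^{\varepsilon y_v}-1)/\varepsilon$.

In both cases we must solve a smooth perturbation of (B1). Fix a balanced vector and a tree of its forest, possibly a single node. Add the same number $\zeta$ to all $y_v$ and $s_j$ in this tree, which preserves the equalities along its edges. The perturbed equations can be solved for the flows on the tree if and only if the required net inflows at its nodes add up to the supplies of its parcels. The solution is then unique, and linear in these data. At $\varepsilon=0$ the condition reads $\sum b_v(y_v+\zeta)=\sum\omega_j$, and has the simple root $\zeta=0$. By the implicit function theorem it has a root $\zeta(\varepsilon)\to0$.

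Do this in every tree. For small $\varepsilon$ the positive flows stay positive, the strict inequalities in (B2) and (B3) stay strict, and $g_{vv}>0$. The $M$ perturbed vectors remain distinct, and give $M$ distinct competitive prices.

\subsection{Theorem 1}

\subsubsection*{$a)$ The upper bound}

\noindent\textit{Step 1. From prices to cells.}
For a competitive price $p$ let $G(p)$ be the bipartite graph of the pairs $(i,a)$ with $u_{ia}=\lambda_ip_a$. It has no isolated vertex. In each component the edges determine the prices up to a common factor, and the prices add up to the incomes. So $G(p)$ determines $p$.

Let $P\subset\R^N\times\R^A$ be the product of the two unit simplices, whose vertices are indexed by the pairs $(i,a)$. Lift the vertex $(i,a)$ to height $\ln u_{ia}$. The lower faces of the lifted polytope project to a polyhedral subdivision of $P$. Since $\ln\lambda_i+\ln p_a\leq\ln u_{ia}$, with equality exactly on $G(p)$, the set $G(p)$ is the vertex set of a cell. All coordinates of its barycenter are positive, so this cell is \textit{interior}, that is, not contained in the boundary of $P$.

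Refine the subdivision to a triangulation without new vertices, by perturbing the heights. The relative interior of each cell is a union of relative interiors of simplices. So the number of competitive prices is at most $\sum_d\varphi_d$, where $\varphi_d$ is the number of interior simplices of dimension $d$.\smallskip

\noindent\textit{Step 2. Counting the simplices.}
The vertices of a simplex form an acyclic graph, because a cycle gives an affine dependence. Removing leaves one at a time, we see that a linear combination of these vertices is an integer point only if its coefficients are integers. Hence a $d$-simplex dilated by an integer $s+1\geq1$ has $\binom sd$ integer points in its relative interior. Counting the integer points in the relative interior of $(s+1)P$ gives
\[
\binom s{n-1}\binom s{m-1}=\sum_d\varphi_d\binom sd\qquad\text{for all }s\geq0 .
\]
These identities determine the $\varphi_d$. The left side counts the pairs of subsets of $\{1,\dots,s\}$ of sizes $n-1$ and $m-1$. Sort the pairs by their union, which has size $d=n+m-2-j$ when the intersection has size $j$. We find $\varphi_d=d!/\big(j!\,(n-1-j)!\,(m-1-j)!\big)$, and $\sum_d\varphi_d=D(n-1,m-1)$ by (\ref{del}).

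\subsubsection*{$b)$ The lower bound}

Let $k=\min\{n,m\}$ and $q=|n-m|$. By Lemma 3 it is enough to find a network with $k$ nodes, $q$ parcels and $D(k-1+q,k-1)$ balanced vectors.\smallskip

\noindent\textit{Step 1. The network.}
Number the parcels $1-q,\dots,0$ and the nodes $1,\dots,k$. For each of these indices $t$ set $\tau_t=(k+2)^t$ and $\omega_t=(k+1)\tau_t$, so that
\begin{equation}\label{geo}
\sum_{s<t}\omega_s<\tau_t .
\end{equation}
Parcel $j$ has weight $\omega_j$. For a small $\delta>0$ let
\[
b_v=\delta^{-v},\qquad\theta_{jv}=\tau_j\delta^v,\qquad
c_{tv}=c_{vt}=\omega_t\delta^t+\tau_t\delta^v\quad(1\leq t<v\leq k).
\]
We write $y_v=\delta^vx_v$, so that (B1) asks $x_v$ to be the net inflow at $v$.\smallskip

\noindent\textit{Step 2. Histories.}
We visit the nodes in increasing order. We keep a sign $\sigma$ and a list of \textit{active} indices $t_1<\dots<t_r$, each with a stock $\rho_t>0$. At the start $\sigma=+1$ and the list consists of the parcels, with $\rho_t=\omega_t$. A \textit{delivery} by $t$ at $v$ is a flow from $t$ to $v$ if $\sigma=+1$, and from $v$ to $t$ if $\sigma=-1$. It is subtracted from the stock of $t$, and $t$ leaves the list when its stock is exhausted.

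At a node $v<k$ we choose one of the following $2r+3$ moves.
\begin{itemize}
\item[$(\mathrm a_j)$] For $0\leq j\leq r$: the indices $t_1,\dots,t_j$ deliver their whole stocks, and $\sigma x_v=\rho_{t_1}+\dots+\rho_{t_j}$.
\item[$(\mathrm b_j)$] For $1\leq j\leq r$: the indices $t_1,\dots,t_{j-1}$ deliver their whole stocks, and $t_j$ makes a partial delivery bringing the total to $\sigma x_v=\tau_{t_j}$.
\item[$(\mathrm c)$] All active indices deliver their whole stocks, and $\sigma x_v=\omega_v$. Then $v$ becomes the only active index, with stock $\omega_v-\rho_{t_1}-\dots-\rho_{t_r}$, and the sign is reversed.
\item[$(\mathrm d)$] Nothing is delivered, and $\sigma x_v=-\omega_v$. Then $v$ joins the list with stock $\omega_v$.
\end{itemize}
At node $k$ we make the move $(\mathrm a_r)$. A \textit{history} is such a sequence of moves.

By (\ref{geo}) the initial stock of $t$ exceeds $k\tau_t$, and each of its at most $k-1$ partial deliveries lies in $(0,\tau_t]$. Hence $\tau_t<\rho_t\leq\omega_t$ as long as $t$ is active, and all the moves are possible. They give distinct values of $\sigma x_v$, namely
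\[
-\omega_v<0<\tau_{t_1}<\rho_{t_1}<\tau_{t_2}<\rho_{t_1}+\rho_{t_2}<\dots<\omega_v .
\]
So distinct histories give distinct vectors $x$.

The sign is constant while $t$ is active; call it $\sigma_t$. Parcels have $\sigma_t=+1$, and a node $t$ that becomes active has $\sigma_tx_t=-\omega_t$. If $t$ is active when we reach $v$, the chain of inequalities above shows that
\begin{equation}\label{sign}
\sigma_tx_v-\tau_t\ \text{ is }\
\begin{cases}
<0&\text{if $t$ delivers nothing at $v$,}\\
=0&\text{if $t$ makes a partial delivery at $v$,}\\
>0&\text{if $t$ delivers its whole stock at $v$.}
\end{cases}
\end{equation}

Every stock is eventually delivered, so (B1) holds. For (B4), check by induction that the active indices lie in distinct components of the graph built so far. Indeed a move joins the new node $v$ to some active indices, and among these indices and $v$ at most one is active afterwards. Thus no cycle is ever created.\smallskip

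\noindent\textit{Step 3. Each history gives a balanced vector.}
Fix a history. For an index $t$ that is active at some time, let $v(t)$ be the node where it leaves the list. Treat $x$ and the amounts delivered as unknowns, and impose (B1) together with
\begin{align}
\sigma_tx_v-\tau_t&=\delta^{v(t)-v}(\sigma_tx_{v(t)}-\tau_t)&&\text{if $t$ delivers partially at $v$,}\label{e1}\\
\sigma_tx_t+\omega_t&=\delta^{v(t)-t}(\sigma_tx_{v(t)}-\tau_t)&&\text{if the node $t$ becomes active.}\label{e2}
\end{align}
Each parcel, and each node that becomes active, makes exactly one final delivery. So this linear system is square.

At $\delta=0$ the values of Step 2 are its only solution. To see this, go through the nodes in order. The final deliveries at $v$ are determined by the initial stocks and the earlier deliveries. In a move (a), the equation (B1) at $v$ then gives $x_v$. In the other moves (\ref{e1}) or (\ref{e2}) gives $x_v$, and (B1) gives the partial delivery or the initial stock of $v$.

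For small $\delta$ the system therefore has a solution converging to that of Step 2. Its deliveries are positive, and (B1) and (B4) hold.

For an index $t$ as above and a node $v>t$ put $\psi_{tv}=\delta^v(\sigma_tx_v-\tau_t)$. We claim that $\psi_{tv}$ is maximal exactly at the nodes where $t$ delivers. At these nodes it equals $\psi_{tv(t)}$, by (\ref{e1}), and by (\ref{sign}) this value is positive and of exact order $\delta^{v(t)}$. At the other nodes $v<v(t)$ it is negative, by (\ref{sign}). At the nodes $v>v(t)$ it is $O(\delta^{v(t)+1})$. The claim follows.

If $t$ is a parcel, the claim is (B3). If $t$ is a node, (\ref{e2}) gives
\[\sigma_t(y_v-y_t)-c_{tv}=\psi_{tv}-\psi_{tv(t)},\]
so the claim is (B2) between $t$ and $v>t$ in the direction of $\sigma_t$.

There remain the nodes $t<v$ and signs $\sigma$ such that $t$ is never active with sign $\sigma$. There is no flow in that direction, and at $\delta=0$ either $|x_t|<\omega_t$ or $\sigma x_t=\omega_t$. Hence for small $\delta$
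\[\sigma(y_v-y_t)-c_{tv}=-\delta^t\big(\sigma x_t+\omega_t+O(\delta)\big)<0 .\]
So $y$ is balanced. One small $\delta$ serves all the histories and keeps their vectors distinct.\smallskip

\noindent\textit{Step 4. Counting histories.}
Let $F(h,r)$ be the number of ways to finish when $r$ indices are active and $h$ nodes other than $k$ remain. Then $F(0,r)=1$, and the four kinds of moves give
\[
F(h,r)=\sum_{j=0}^rF(h-1,j)+\sum_{j=1}^rF(h-1,j)+F(h-1,1)+F(h-1,r+1).
\]
Equivalently $F(h,0)=F(h-1,0)+2F(h-1,1)$ and, for $r\geq1$,
\[F(h,r)=F(h,r-1)+F(h-1,r)+F(h-1,r+1).\]
By (\ref{rec}) and the symmetry of $D$, the numbers $D(h+r,h)$ satisfy the same relations. So there are $F(k-1,q)=D(k-1+q,k-1)$ histories. $\blacksquare$

\subsection{Theorem 2}

In both constructions all masses and weights are $1$, and the $c_{vw}$ are so large that there is no flow between nodes.

\paragraph{Statement $i)$}
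The term $j$ in (\ref{del}) equals $\binom rj\binom{r+s-j}r$, so $D(r,s)\leq2^r\binom{r+s}r\leq(2e(r+s)/r)^r$. The upper bound follows from $\frac{n+m-2}{n-1}\leq\frac{2m}n$ and $4e<11$.

For the lower bound we first show that for all integers $h\geq1$,
\begin{equation}\label{braid}
K\Big(n,\ n+(2h-1)\tbinom n2\Big)\geq n!\,h^{n-1}.
\end{equation}
Take $n$ nodes. For each pair $v<w$ and each integer $s$ with $|s|<h$, take a parcel with threshold $sn$ at $v$, threshold $0$ at $w$, and very large thresholds elsewhere. If $|y_v-y_w|<hn$ and $y_v-y_w$ is not a multiple of $n$, then $v$ receives $h+\lfloor(y_v-y_w)/n\rfloor$ parcels of this pair. The same formula holds with $v$ and $w$ exchanged.

Let $\xi_v=n\alpha_v+\pi_v$, where $\alpha_v\in\{0,\dots,h-1\}$ and $\pi$ is a permutation of $(0,\dots,n-1)$. If $y-\xi$ is a constant vector, no parcel is split and node $v$ receives
\[
\sum_{w\neq v}(h+\alpha_v-\alpha_w)-\#\{w\mid\pi_w>\pi_v\}
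=\xi_v+(n-1)(h-1)-\sum_w\alpha_w .
\]
This is $\xi_v$ plus a constant, so a translate of $\xi$ is balanced. There are $n!\,h^{n-1}$ such vectors $\xi$ with smallest coordinate $0$, and no two of them differ by a constant. Lemma 3 gives (\ref{braid}).

If $m\geq n^2$, take $h=\lfloor m/n^2\rfloor\geq m/(2n^2)$. Then (\ref{braid}) uses at most $hn^2\leq m$ bads. As $n!\geq(n/e)^{n-1}$, we get $K(n,m)\geq(m/(2en))^{n-1}$.

If $m<n^2$, let $s=\lfloor m/n\rfloor$ and split the agents into groups with sizes between $s$ and $2s-1$. By (\ref{braid}) with $h=1$, a group of size $r$ can have $r!\geq(s/e)^r$ profiles using $r(r+1)/2\leq rs$ bads. By Lemma 2, $K(n,m)\geq(s/e)^n\geq(m/(2en))^n$. Since $2e<6$ and $K(n,m)\geq1$, the statement follows in both cases.

\paragraph{Statement $ii)$}
The upper bound is Theorem 1. For the lower bound take three nodes, indexed modulo $3$, and an integer $h\geq1$. For each node $v$ and each $s\in\{\frac12,\frac32,\dots,h-\frac12\}$ take a parcel \textit{based at} $v$, with threshold $0$ at $v$, $3s$ at $v+1$, and $3(h-s)$ at $v-1$.

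Let $y\gg0$ with $y_1+y_2+y_3=3h$, and put $\xi_v=(y_{v+1}-y_v)/3\in(-h,h)$. For a parcel $j$ based at $v$, the two numbers $y_w-\theta_{jw}$ with $w\neq v$ add up to $-y_v$. So at most one of them reaches $y_v$. The parcel therefore goes to $w$ if $y_w-y_v>\theta_{jw}$, is split between $v$ and $w$ in case of equality, and stays at $v$ if neither happens for any $w\neq v$.

Let $\mu_v$ be the weight based at $v$ that goes to $v+1$, minus the weight based at $v+1$ that goes to $v$. If $\xi_v\notin\frac12+\mathbb Z$, then $\mu_v$ is the integer nearest to $\xi_v$. Otherwise exactly one parcel is split between these two nodes, and $\mu_v$ can be any number with $|\xi_v-\mu_v|<\frac12$.

The inflow at $v$ is $h+\mu_{v-1}-\mu_v$, while $y_v=h+\xi_{v-1}-\xi_v$. So (B1) says that $\xi_v-\mu_v$ does not depend on $v$. This can be arranged whenever $\xi$ is congruent modulo $\mathbb Z^3$ to a permutation of
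\[
(0,0,0),\qquad\pm(\tfrac13,\tfrac13,\tfrac13),\qquad\pm(\tfrac14,\tfrac14,\tfrac12),\qquad(0,\tfrac12,\tfrac12).
\]
At most two parcels are then split, between different pairs of nodes, so (B4) holds.

These are $1+2+6+3=12$ classes. On the plane $\xi_1+\xi_2+\xi_3=0$, with coordinates $(\xi_1,\xi_2)$, each class is a translate of $\mathbb Z^2$. As $y$ varies, $(\xi_1,\xi_2)$ covers the open triangle with vertices $(-h,0)$, $(h,-h)$, $(0,h)$, of area $3h^2/2$. So there are at least $18h^2-O(h)$ balanced vectors. Lemmas 3 and 2, with $h=\lfloor m/3\rfloor-1$, conclude the proof. $\blacksquare$

\subsection{Lemma 4}

\noindent\textit{Step 1. A bounded function oscillates little at most scales.}
Let $f:[0,1]\to\mathbb C$ be measurable with $|f|\leq1$. For a dyadic interval $I$ write $\av f$ for the mean of $f$ on $I$, and let $h_I$ equal $1$ on the left half of $I$, $-1$ on its right half, and $0$ elsewhere. The Haar coefficients $d_I=\av{fh_I}$ satisfy $\sum_I|I||d_I|^2\leq1$. Put
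\[\rho_I(f)=\sum_{I'\subseteq I}(|I'|/|I|)^2\,|d_{I'}|,\]
where the sum is over dyadic intervals. The weights $(|I'|/|I|)^2$ add up to $2$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{bessel}
\sum_I|I|\,\rho_I(f)^2\leq2\sum_{I'}|I'||d_{I'}|^2\sum_{I\supseteq I'}\frac{|I'|}{|I|}\leq4 .
\end{equation}
On $I$ we have $f-\av f=\sum_{I'\subseteq I}d_{I'}h_{I'}$ in $L^2$. If $\phi$ is $L$-Lipschitz on $I$, then $|\int h_{I'}\phi|\leq L|I'|^2/4$. Therefore
\begin{equation}\label{cov}
|\av{f\phi}-\av f\av\phi|\leq\tfrac14L|I|\,\rho_I(f).
\end{equation}

\noindent\textit{Step 2. Empty rectangles force oscillation.}
Fix $\mu,\eta\in(0,1]$ and put $f_t(s)=\exp\big(\mathrm i\mu(Z-\Phi)(s,t)\big)$. Let $I$ be dyadic with $|I|\geq1/n$. Cut $[0,1]$ into $\lceil n|I|/\eta\rceil$ equal intervals $J$, so that $\eta/2\leq n|I||J|\leq\eta$. Call $I\times J$ \textit{empty} if none of the points lies in its interior.

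Suppose $I\times J$ is empty, and take $t,t'$ interior to $J$ with $|t-t'|=|J|/2$. In the interior of $I$ the difference $Z(s,t')-Z(s,t)$ does not depend on $s$. So $f_{t'}=f_te^{\mathrm i\vartheta}$ there, where $\vartheta'(s)=-\mu\int_t^{t'}\partial_s\partial_t\Phi$. This derivative has constant sign, and
\[\kappa\mu\eta/4\leq|I|\,|\vartheta'|\leq1 .\]
Let $s_0$ be the midpoint of $I$ and $\phi(s)=(s-s_0)/|I|$, so that $\av\phi=0$ and $\av{\phi^2}=\frac1{12}$. The function $\phi\sin(\vartheta-\vartheta(s_0))$ has constant sign, and its modulus is at least $\kappa\mu\eta\phi^2/8$. Hence
\[|\av{\phi e^{\mathrm i\vartheta}}|\geq\beta,\qquad\text{where }\beta=\kappa\mu\eta/96 .\]

Apply (\ref{cov}) to $f_{t'}$ and $\phi$, and then to $f_t$ and $\phi e^{\mathrm i\vartheta}$. Both test functions are $2/|I|$-Lipschitz, and the two products are equal. We obtain
\[\beta\,|\av{f_t}|\leq\tfrac12\big(\rho_I(f_t)+\rho_I(f_{t'})\big).\]
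The map $t\mapsto t'$ exchanges the two halves of $J$ and preserves measure. Squaring and integrating gives
\begin{equation}\label{empty}
\beta^2\int_J|\av{f_t}|^2\,dt\leq\int_J\rho_I(f_t)^2\,dt .
\end{equation}

\noindent\textit{Step 3. Summing over scales.}
Let $\chi(\mu)=|\iint f_t(s)\,ds\,dt|$. For a fixed length $|I|$ the rectangles $I\times J$ tile the square, and by Cauchy--Schwarz $\sum_{I\times J}|I|\int_J|\av{f_t}|^2dt\geq\chi(\mu)^2$. At most $n$ rectangles are not empty, and they contribute at most $\eta$ to this sum.

Multiply (\ref{empty}) by $|I|$ and add over the empty rectangles, for all dyadic lengths $|I|\geq1/n$. There are at least $\ln n$ such lengths, so (\ref{bessel}) yields
\[\beta^2\big(\chi(\mu)^2-\eta\big)\ln n\leq4 .\]
If $\chi(\mu)>0$ we choose $\eta=\chi(\mu)^2/2$. In all cases $\chi(\mu)\leq C'(\mu^2\ln n)^{-1/6}$, with $C'$ depending only on $\kappa$.

We finish with Esseen's classical smoothing argument. The function
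\[\int_{-1}^1(1-|\mu|)e^{\mathrm i\mu x}d\mu=\Big(\frac{\sin(x/2)}{x/2}\Big)^2\]
is non-negative, and at least $\frac12$ for $|x|\leq1$. Substitute $x=(Z-\Phi)/R$ and integrate over the square. The area in the statement is at most $4\int_0^1\chi(\mu/R)\,d\mu\leq6C'R^{1/3}(\ln n)^{-1/6}$. $\blacksquare$

\subsection{Theorem 3}

Let $A=\{1,\dots,m\}$ and $d=m-1$. All implicit constants depend only on $m$.

\subsubsection*{$a)$ The upper bound}

\noindent\textit{Step 1. The integers $\lfloor p(S)\rfloor$, $S\subseteq A$, determine a competitive price $p$.}
Suppose they are the same for two competitive prices $p$ and $p'$. By (\ref{hall}), $\#\{i\mid S_i(p)\subseteq S\}\leq p'(S)$ for all $S$. So there is a matrix $g\geq0$ with row sums $1$, column sums $p'$, and row $i$ supported in $S_i(p)$. Define $g'$ in the same way, exchanging $p$ and $p'$. For each $i$,
\[
\sum_a(g_{ia}-g'_{ia})\ln\frac{p_a}{u_{ia}}\geq0\qquad\text{and}\qquad
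\sum_a(g'_{ia}-g_{ia})\ln\frac{p'_a}{u_{ia}}\geq0 .
\]
Adding all these inequalities gives $\sum_a(p'_a-p_a)(\ln p_a-\ln p'_a)\geq0$, which forces $p=p'$.\smallskip

\noindent\textit{Step 2. Reduction to small cubes.}
At the cost of a factor $m$, we count only the competitive prices whose largest coordinate is $p_1$. Such a price is described by $x=(p_a/p_1)_{a\geq2}\in[0,1]^d$, and
\[p_1=\Phi(x)=\frac n{1+x_2+\dots+x_m}.\]
Cut $[0,1]^d$ into $n^d$ closed cubes of side $1/n$. Each $p(S)$ varies by $O(1)$ in a cube, so by Step 1 a cube contains $O(1)$ competitive points. It remains to count the cubes containing at least one.

Put $r_i=(u_{ia}/u_{i1})_{a\geq2}$ and $Z(x)=\#\{i\mid x\leq r_i\}$. We have $1\in S_i(p)$ if and only if $x\leq r_i$, and $S_i(p)=\{1\}$ if and only if $x\ll r_i$. So at a competitive point
\begin{equation}\label{sand}
\#\{i\mid x\ll r_i\}\leq\Phi(x)\leq Z(x).
\end{equation}

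\noindent\textit{Step 3. Counting the cubes.}
Let $R\geq1$. Call a slab $\{j/n\leq x_a\leq(j+1)/n\}$ \textit{crowded} if $r_{ia}\in[j/n,(j+1)/n]$ for more than $R$ agents. There are at most $2n/R$ crowded slabs in each direction, so they contain $O(n^d/R)$ cubes.

Consider any other cube that contains a competitive point $x^*$. Count the $r_i$ strictly above its top corner, and those weakly above its bottom corner. The two counts differ by at most $dR$. Between them lie $Z(x)$, for every $x$ in the cube, and also $\Phi(x^*)$, by (\ref{sand}). As $\Phi$ varies by at most $d$ in the cube, $|Z-\Phi|\leq2dR$ on the whole cube.

Now fix $x_4,\dots,x_m$ and apply Lemma 4 in the variables $x_2,x_3$, to the points $(r_{i2},r_{i3})$ of the agents with $r_{ia}\geq x_a$ for all $a\geq4$. The mixed derivative of $\Phi$ is $2n/(1+x_2+\dots+x_m)^3$, so we can take $\kappa=2/m^3$. By Fubini's theorem the set $\{|Z-\Phi|\leq2dR\}$ has volume $O(R^{1/3}(\ln n)^{-1/6})$. Therefore
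\[K(n,m)=O\Big(n^d\big(R^{-1}+R^{1/3}(\ln n)^{-1/6}\big)\Big),\]
and we choose $R=(\ln n)^{1/8}$.

\subsubsection*{$b)$ The lower bound}

In a continuum of agents with independent exponential disutilities, the logit choice formula shows that every price clears the market. We round the disutilities to create ties, which leave some slack in (\ref{hall}) on a grid of prices. Then we use the slack to pass to $n$ agents.\smallskip

\noindent\textit{Step 1. A continuous population.}
Let $H\geq2$ be a power of $2$. To each $x\in\{0,\dots,H-1\}^d\times\{0\}$ associate the price $p^x$ proportional to $(e^{x_a/H})_a$ with $p^x(A)=n$. These $H^d$ prices are distinct. An agent of \textit{type} $\xi\in\{0,\dots,H\}^m$ has disutilities $e^{\xi_a/H}$. At $p^x$ her set of best bads is $S(\xi,x)=\arg\min_a(\xi_a-x_a)$.

Let $E_1,\dots,E_m$ be independent exponential variables with mean $1$. Define a random type by
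\[\tilde\xi_a=\lfloor H\ln E_a\rfloor,\qquad\xi_a=\min\{H,\ \tilde\xi_a-\min_{a'}\tilde\xi_{a'}\}.\]
A bad with $\tilde\xi_a-\min_{a'}\tilde\xi_{a'}\geq H$ is never best, before or after the truncation. So $S(\xi,x)=\arg\min_a(\tilde\xi_a-x_a)$.

Fix $x$ and a set $S$ other than $\varnothing$ and $A$. Let $Y$ and $Y'$ be the minima of $H\ln E_a-x_a$ over $S$ and over $A\setminus S$. Then $S(\xi,x)\subseteq S$ if and only if $\lfloor Y\rfloor<\lfloor Y'\rfloor$. The variables $e^{Y/H}$ and $e^{Y'/H}$ are independent exponentials, with rates $\sum_Se^{x_a/H}$ and $\sum_{A\setminus S}e^{x_a/H}$ in $[1,em]$. Hence $\Pr(Y<Y')=p^x(S)/n$, and the densities of $Y$ and $Y'$ are at least $e^{-e^2m}/H$ on $[0,H]$. Removing the $H$ events $\{j\leq Y<Y'<j+1\}$, $0\leq j<H$, we get
\begin{equation}\label{slack}
n\Pr\big(S(\xi,x)\subseteq S\big)\leq p^x(S)-\alpha n/H,\qquad\text{where }\alpha=\tfrac12e^{-2e^2m}.
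\end{equation}

\noindent\textit{Step 2. Rounding to $n$ agents.}
We use the theorem of Beck and Fiala (\cite{BF}). Suppose each element of a finite set belongs to at most $T$ members of a family of subsets. Then any real weights on the elements can be rounded up or down to integers so that the weight of each member changes by at most $T$.

Call \textit{box} a set of types defined by choosing a bad $a$, and requiring $(\xi_{a'}-\xi_a)_{a'\neq a}$ to lie in a product of dyadic intervals $[i2^j,(i+1)2^j)$ with $1\leq2^j\leq H$. Our family consists of the boxes and the set of all types, so $T=O((\ln H)^d)$. Give each type $n$ times its probability as its weight, and round. Then add or remove at most $T$ agents to obtain exactly $n$. The number of agents in each box differs from its original weight by at most $2T$.

Split the set $\{\xi\mid S(\xi,x)\subseteq S\}$ according to the smallest element $a$ of $S(\xi,x)$. The part corresponding to $a\in S$ is defined by the inequalities $\xi_{a'}-\xi_a\geq x_{a'}-x_a$, which are strict when $a'<a$ or $a'\notin S$. It is a disjoint union of $O((\ln H)^d)$ boxes. By (\ref{slack}),
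\[
\#\{i\mid S_i(p^x)\subseteq S\}\leq p^x(S)-\alpha n/H+O\big((\ln H)^{2d}\big)
\]
for all $x$ and all $S\neq\varnothing,A$.

Let $H$ be the largest power of $2$ below $\alpha'n/(\ln n)^{2d}$, for a small enough constant $\alpha'>0$. Then (\ref{hall}) holds at every $p^x$, and $K(n,m)\geq H^d$. This argument is also valid for $m=2$. $\blacksquare$

\subsection{Corollary}

By Theorems 1 and 2 and the symmetry of $D$, we have $K(n,m)\leq D(n-1,m-1)\leq(11\ell/k)^{k-1}$. Theorem 2 also gives the lower bound when $m\geq n$.

Let $n>m$ and fix an integer $s\geq2$. By the lower bound just proved there is an $n_0$ such that $K(n',m')\geq(n')^{(1-1/s)(m'-1)}$ whenever $n'\geq n_0$ and $2\leq m'<2s$. Suppose $n/m\geq n_0$. If $m<2s$ this bound applies directly. Otherwise split the bads into $r\leq m/s$ groups with sizes between $s$ and $2s-1$, and the agents into $r$ groups of size at least $\lfloor n/r\rfloor\geq n/m$. Lemma 2 gives $K(n,m)\geq(n/m)^{(1-1/s)(m-r)}$.

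In both cases $\ln K(n,m)\geq(1-1/s)^2(m-1)\ln(n/m)$, and $s$ is arbitrary. $\blacksquare$

\subsection{Proposition 1}

\paragraph{Statement $i)$}
By Lemma 2 we may assume $n\geq m=k$. Split the agents into $k$ groups of sizes $n_a\geq1$, one for each bad. An agent in group $a$ has disutility $n_a$ for $a$, and $2n_{a'}$ for $a'\neq a$. The price $p_a=n_a$ is competitive.

Given disjoint non-empty sets $S,T\subseteq A$, let $p_a=2\kappa n_a$ on $S$, $p_a=\kappa n_a$ on $T$, and $p_a=n_a$ elsewhere, where $\kappa\in(\frac12,1)$ is chosen so that $p(A)=n$. For every agent the bad of her own group is a best one. For the groups in $T$, so are all the bads in $S$. Let each group $a$ earn $\min\{n_a,p_a\}$ on its own bad. The total shortfall of the groups in $T$ equals the value of what remains of the bads in $S$, so $p$ is competitive. There are $3^k-2^{k+1}+1$ pairs $(S,T)$, and all these prices are distinct.

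\paragraph{Statement $ii)$}
The upper bounds follow from Theorem 1, and $K(3,3)\geq13$ from $i)$. For $K(4,4)$ take four nodes of mass $1$ and no parcel. Let $c_{vw}=c_{wv}$ equal $1$, $1+\eta$ or $1+2\eta$, according to which of the three perfect matchings contains $\{v,w\}$.

The vector $0$ is balanced. If $\eta=0$, choose a center and $j\in\{1,2,3\}$ leaves. Set $y=\pm j/(j+1)$ at the center, $\mp1/(j+1)$ at the leaves, and $0$ elsewhere. This gives $12+24+8=44$ balanced vectors whose flows form a star. Their flows are positive and all other inequalities are strict, so they persist for small $\eta>0$.

Next choose two sources $s,s'$, in one of $6$ ways. Label the other nodes $t,t'$ so that $\alpha=c_{st}=c_{s't'}$ is less than $\beta=c_{st'}=c_{s't}$. For $\zeta\in\{0,\pm(\beta-\alpha)/2\}$ put
\[
y_s=-\tfrac\alpha2-\zeta,\qquad y_t=\tfrac\alpha2-\zeta,\qquad
y_{s'}=-\tfrac\alpha2+\zeta,\qquad y_{t'}=\tfrac\alpha2+\zeta .
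\]
This vector is balanced, with $f_{st}=f_{s't'}=\frac\alpha2-|\zeta|$, and a flow $2|\zeta|$ from $s$ to $t'$ if $\zeta>0$, or from $s'$ to $t$ if $\zeta<0$. The total is $1+44+18=63$, and Lemma 3 applies.

\paragraph{Statement $iii)$}
The limit exists by Lemma 2 and Fekete's lemma. By induction (\ref{rec}) gives $D(r,s)\leq(1+\sqrt2)^{r+s}$, hence $\gamma\leq3+2\sqrt2$.

For the lower bound take a hub $0$ and three nodes $1,2,3$, all of mass $1$, with no parcel and the symmetric numbers
\[
c_{01}=94,\quad c_{02}=118,\quad c_{03}=95,\quad c_{12}=180,\quad c_{13}=100,\quad c_{23}=170 .
\]
Fix $y_0=0$ and ignore for now the equation (B1) at the hub. All the other conditions of Definition 2 hold for $(y_1,y_2,y_3)=0$, for the following $31$ vectors, and for their opposites. In each entry the parameters $\epsilon,\epsilon',\epsilon''$ that appear range over $\{0,1\}$ and are not all zero.
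\[
\begin{array}{lll}
(94\epsilon,118\epsilon',95\epsilon'')&&\\
(94,-86\epsilon,-6\epsilon')&(-62\epsilon,118,-52\epsilon')&(-5\epsilon,-75\epsilon',95)\\
(90,-90,0)&(50,0,-50)&(0,85,-85)\\
\frac13(280,-260,-20)&\frac13(-190,350,-160)&(-10,-80,90)\\
(-50,118,50)&(-5,118,95)&(-62,118,38)\\
(50,118,-50)&(94,118,-6)&(48,118,-52)\\
(94,-85,85)&(94,-75,95)&(94,-86,84)
\end{array}
\]
The equalities in (B2) form a star in the first four rows, and a matching or a path in the last three. The flows are read off from the leaves and are positive. For instance the last vector has $f_{23}=84$, $f_{21}=2$ and $f_{01}=92$. In all $63$ cases $y_1+y_2+y_3$ is an integer of modulus at most $307$.

Now attach $2r$ copies of the triple to a single hub, with $c_{vw}=300$ between different copies. Choose one of the $63$ vectors in each copy. The result is balanced as soon as all coordinates add up to zero, for then the net inflow at the hub is zero.

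Let $M_s$ be the number of choices in $r$ copies with sum $s$. Since $M_s=M_{-s}$, the number of balanced vectors is at least $\sum_sM_s^2\geq63^{2r}/(614r+1)$. By Lemma 3 this is a lower bound on $K(6r+1,6r+1)$, and $\gamma\geq63^{1/3}$ follows. $\blacksquare$

\end{document}
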